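\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\X}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\limo}{\lim\nolimits_{\omega}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the correspondence principle\\ for dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elek and Szegedy based the theory of dense hypergraphs on a correspondence
between hypergraph sequences, measurable sets in an ultraproduct and
measurable sets in $[0,1]^{2^k-1}$. We give a short, self-contained proof of
this principle at full strength. Each Euclidean coordinate is given by a
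formula: it is the conditional rank of one real function, evaluated at a
sorted tuple. The coordinates are chosen one at a time, by downward induction
on the arity. We need no compatible system of separable $\sigma$-algebras, no
isomorphism theorem for measure algebras and no Fubini theorem on
ultraproducts.
\end{abstract}

\tableofcontents

\section{Introduction}

The regularity method (Gowers \cite{Gow}, Nagle--R\"odl--Schacht \cite{NRS},
R\"odl--Skokan \cite{RSk}, Tao \cite{Tao}) describes a large $k$-uniform
hypergraph by a hierarchy of quasirandom partitions, one for each arity up to
$k$. Elek and Szegedy \cite{ES07,ES} showed that in the limit this hierarchy
becomes a system of coordinates. Their {\bf correspondence principle} links
\begin{enumerate}
\item a sequence of $k$-uniform hypergraphs $H_i$ on growing vertex sets $X_i$;
\item its ultraproduct $\bH\subseteq\X^k$;
\item a measurable set $W$ in a cube whose coordinates are indexed by the
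non-empty subsets of $\{1,\dots,k\}$.
\end{enumerate}
Loeb's construction \cite{Loeb} leads from the first object to the second. The
difficulty lies in reaching the third, and this is the content of the Euclidean
correspondence \cite[Theorem 6]{ES}. Elek and Szegedy deduce from it the
removal lemma, the regularity lemma and the existence of hypergraph limits.

We prove this theorem (Theorem \ref{eucl}), together with the correspondence of
homomorphism sets (Theorem \ref{corr}) and the existence of the limit object
(Theorem \ref{limit}). Let $\cB_d$ be the $\sigma$-algebra on $\X^d$ generated
by the measurable functions of fewer than $d$ variables. The basic task is to
find a symmetric, uniformly distributed function on $\X^d$ which is independent
of $\cB_d$ and which, together with $\cB_d$, determines a given countable
family of sets. The proof differs from that of \cite[Sections 5 and 6]{ES} in
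four places.

\begin{enumerate}
\item {\bf Conditional rank:} We code the given sets, along with some random
partitions, by a single real function $g$. We then let $w(x)$ be the
conditional probability, given $\cB_d$, of a value at most $g(x)$. Two short
computations show that $w$ has every required property except symmetry. This
replaces the Independent Complement Theorem of \cite{ES} and the passage from
measure algebras to point maps. (Lemma \ref{rank})

\item {\bf Sorting:} Symmetry is obtained afterwards, by sorting the entries of
$x$ before applying $w$. No equivariant complement has to be constructed.
(Lemma \ref{sort})

\item {\bf Induction on the arity:} In \cite{ES} one first builds separable
$\sigma$-algebras on all levels, compatible with permutations and with
conditional expectations. The formula for $w$ works directly over the
non-separable algebra $\cB_d$, so this stage disappears. Once the top
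coordinate is chosen, only countably many sets of lower arity are involved, and
we pass them to the induction hypothesis. (Subsection \ref{induction})

\item {\bf Total independence:} We bound a finite average by its worst section.
This replaces the integration theory on ultraproducts. (Section \ref{prooftotal})
\end{enumerate}

The ingredients have their own history, and what is offered here is the way of
combining them. The random partitions of Lemma \ref{random} come from
\cite{ES}. So does the idea of breaking symmetry by an ordering of the
vertices, which is used there to show that a group action is free. The function
$w$ is the conditional probability integral transform, see Rosenblatt
\cite{Ros}. Independent complements under conditional non-atomicity are
classical, see Maharam \cite{Mah} and the recent accounts \cite{Del,Vid}; the
construction in \cite{ES} also accumulates conditional probabilities, through a
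sequence of finite approximations. Freezing the variables outside one edge is
the usual way of proving a counting lemma.

The limit object alone can be obtained in other ways. Austin \cite{Aus} derives
it from the structure theory of exchangeable arrays due to Aldous \cite{Ald},
Hoover \cite{Hoo} and Kallenberg \cite{Kal05}, where coding by uniform
variables and induction on the dimension are standard tools. Zhao \cite{Zhao}
uses weak regularity, branching partitions and martingale convergence. These
proofs do not put coordinates on the given ultraproduct. Hoover's own argument
was nonstandard, and the brief account of it by Towsner \cite{Tow} is close in
outline to \cite{ES} and to this paper. In that account the part of the
complement is played by the family of \emph{all} sets independent of the
lower-order $\sigma$-algebra. This family is not closed under intersections
(see the remark in Subsection \ref{randpart}), so for Theorem \ref{eucl} a
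complement has to be selected. Lemmas \ref{rank} and \ref{sort} make this
selection.

\medskip\noindent
{\bf Remark:} We quote only the Loeb measure, which is needed to state the
theorem, and the textbook facts listed in the Appendix. The derivations of the
removal and regularity lemmas in \cite[Section 3]{ES} apply unchanged, and we
do not repeat them.

\section{Preliminaries}

\subsection{Finite and Euclidean hypergraphs}

We write $[n]=\{1,\dots,n\}$. The family of non-empty subsets of $[n]$ of size
at most $k$ is $r([n],k)$, and $r([k])=r([k],k)$. For an $n$-tuple $x$ and
$S\subseteq[n]$, let $x_S$ be the subtuple with indices in $S$, in increasing
order. A permutation $\pi\in S_n$ acts on $n$-tuples by $(x^\pi)_j=x_{\pi(j)}$,
and on $[0,1]^{r([n],k)}$ by $(y^\pi)_S=y_{\pi(S)}$. Invariant sets and
functions are called {\bf symmetric}. Lebesgue measure on any cube is denoted
by $\lambda$.

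A $k$-uniform hypergraph on $V$ is a symmetric set $H\subseteq V^k$ of tuples
with distinct entries. A {\bf Euclidean hypergraph} is a symmetric measurable
set $W\subseteq[0,1]^{r([k])}$. Let $K$ be a $k$-uniform hypergraph on $[n]$,
and regard its edges as $k$-subsets of $[n]$. For a symmetric set
$H\subseteq V^k$ and a Euclidean hypergraph $W$, the {\bf homomorphism sets} are
\begin{align*}
T(K,H)&=\{x\in V^n \mid x_e\in H \text{ for all edges } e \text{ of } K\},\\
T(K,W)&=\{y\in[0,1]^{r([n],k)} \mid y|_e\in W \text{ for all edges } e \text{ of } K\}.
\end{align*}
Here $y|_e$ consists of the coordinates $y_S$ with $S\subseteq e$, and $e$ is
identified with $[k]$ by the increasing bijection. The {\bf densities} are
$t(K,H)=|T(K,H)|/|V|^n$ for finite $V$, and $t(K,W)=\lambda(T(K,W))$. The
induced versions $T_{ind}$ and $t_{ind}$ also require $x_e\notin H$,
respectively $y|_e\notin W$, for the $k$-sets $e$ that are not edges. (Other
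conventions for tuples with repeated entries change the finite densities by
$O(1/|V|)$.) A sequence $\{H_i\}$ is {\bf convergent} if $t(K,H_i)$ converges
for every $K$.

\subsection{Ultraproducts}

Fix non-empty finite sets $X_i$ with $|X_i|\to\infty$ and a nonprincipal
ultrafilter $\omega$. Let $\X$ be the ultraproduct of the $X_i$, so that $\X^n$
is the ultraproduct of the $X_i^n$. Let $\mu_i$ be the uniform probability
measure on $X_i^n$. The ultraproduct of sets $A_i\subseteq X_i^n$ is a subset
$[A_i]$ of $\X^n$, and such subsets are called {\bf internal}. Taking
ultraproducts commutes with finite Boolean operations and with preimages under
coordinate projections.

A set is null if it is contained in internal sets $[A_i]$ with
$\limo\mu_i(A_i)$ arbitrarily small. We write $A\doteq B$ if $A\triangle B$ is
null, and we call $A$ measurable if $A\doteq[A_i]$ for some internal set. By
Loeb's theorem \cite{Loeb}, the measurable sets form a $\sigma$-algebra, and
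$\mu(A)=\limo\mu_i(A_i)$ is a complete probability measure on it. The maps
$x\mapsto x_S$ and $x\mapsto x^\pi$ are measure preserving, because they pull
internal sets back to internal sets of the same measure.

We write $\gen{\cdots}$ for the $\sigma$-algebra generated by the listed sets
and functions. If $\cG$ is a $\sigma$-algebra of measurable sets, then
$\overline{\cG}$ is the $\sigma$-algebra of all $A$ with $A\doteq B$ for some
$B\in\cG$. We call $\cG$ {\bf separable} if it has a countable subfamily that
is dense for the distance $\mu(A\triangle B)$.

\subsection{$\sigma$-algebras and total independence}

For $S\subseteq[n]$, let $\sigma(S)$ consist of the preimages of the measurable
subsets of $\X^{|S|}$ under the map $x\mapsto x_S$ on $\X^n$. For non-empty $S$
put $\sigma(S)^*=\gen{\sigma(S\setminus\{j\})\mid j\in S}$. The algebra
$\sigma([d])^*$ on $\X^d$ is denoted by $\cB_d$. Thus $\cB_1$ is trivial, and
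$\sigma(S)^*$ is the preimage of $\cB_{|S|}$ under $x\mapsto x_S$.

A {\bf cylinder} in $X_i^d$ is an intersection of $d$ sets, the $j$-th of which
does not depend on the $j$-th coordinate. A cylinder in $\X^d$ is an
ultraproduct of such cylinders. The cylinders in $\X^d$ belong to $\cB_d$ and
are closed under finite intersections. Every generator of $\cB_d$ differs from
a cylinder by a null set. Hence, by the uniqueness theorem for measures, if $Q$
is measurable and
\begin{equation}\label{test}
\mu(Q\cap C)=p\,\mu(C)
\end{equation}
holds for all cylinders $C$, then it holds for all $C\in\cB_d$.

The following is \cite[Theorem 5]{ES}. We prove it in Section \ref{prooftotal}.

\begin{theorem}[Total Independence]\label{total}
Let $A_1,\dots,A_m$ be distinct non-empty subsets of $[n]$, and let
$E_j\in\sigma(A_j)$ be independent of $\sigma(A_j)^*$ for each $j$. Then
$\mu(E_1\cap\dots\cap E_m)=\mu(E_1)\cdots\mu(E_m)$.
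\end{theorem}

\section{The correspondence principles}

\subsection{Separable realizations}

\begin{definition}[\cite{ES}]
A {\bf separable realization} is a measure preserving map
$\phi:\X^k\to[0,1]^{r([k])}$ such that
\begin{enumerate}
\item $\phi(x^\pi)=\phi(x)^\pi$ for all $x\in\X^k$ and $\pi\in S_k$;
\item for all $S\in r([k])$ and all measurable $I\subseteq[0,1]$, the set
$\phi_S^{-1}(I)$ lies in $\sigma(S)$ and is independent of $\sigma(S)^*$.
\end{enumerate}
\end{definition}

Since $\mu$ is complete, it makes no difference whether Borel or Lebesgue sets
are used here. We can now state the main theorem, whose proof is in Section
\ref{proofeucl}.

\begin{theorem}[Euclidean correspondence]\label{eucl}
For every separable $\sigma$-algebra $\cA$ of measurable subsets of $\X^k$
there is a separable realization $\phi$ such that each $A\in\cA$ satisfies
$A\doteq\phi^{-1}(B)$ for some Borel set $B\subseteq[0,1]^{r([k])}$.
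\end{theorem}

\begin{corollary}\label{symm}
For every symmetric measurable $E\subseteq\X^k$ there are a separable
realization $\phi$ and a Euclidean hypergraph $W$ with $E\doteq\phi^{-1}(W)$.
\end{corollary}

\begin{proof}
Theorem \ref{eucl}, applied to $\gen{E}$, gives $E\doteq\phi^{-1}(B)$. Then
$\phi^{-1}(B^\pi)\doteq E^\pi=E$ for all $\pi$, so we may take
$W=\bigcap_\pi B^\pi$.
\end{proof}

It is convenient to describe a realization one arity at a time. We call a
measurable function $u:\X^d\to[0,1]$ {\bf fresh} if it is uniformly distributed
and independent of $\cB_d$, that is, if
$$\mu(C\cap\{u\le s\})=s\,\mu(C)\qquad\text{for all } C\in\cB_d,\ s\in[0,1].$$

\begin{lemma}[Lifting]\label{lift}
Let $u_d:\X^d\to[0,1]$ be symmetric and fresh for $d=1,\dots,k$. Then for every
$n$ the map
$$\psi_n:\X^n\to[0,1]^{r([n],k)},\qquad
\psi_n(x)=\bigl(u_{|S|}(x_S)\bigr)_{S\in r([n],k)}$$
is measure preserving and commutes with $S_n$. The map $\psi_k$ is a separable
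realization, and every separable realization has this form.
\end{lemma}

\begin{proof}
The symmetry of the $u_d$ gives $\psi_n(x^\pi)=\psi_n(x)^\pi$. The
$S$-coordinate of $\psi_n$ is uniform, $\sigma(S)$-measurable and independent
of $\sigma(S)^*$. By Theorem \ref{total} the coordinates are jointly
independent, so $\psi_n$ is measure preserving. In particular $\psi_k$ is a
separable realization.

Conversely, if $\phi$ is a separable realization, then its second property
gives $\phi_{[d]}(x)=u_d(x_{[d]})$ with $u_d$ fresh. Its first property gives
$\phi_{\pi([d])}(x)=u_d(x_{\pi(1)},\dots,x_{\pi(d)})$ for all $\pi\in S_k$. So
$u_d$ is symmetric and $\phi=\psi_k$.
\end{proof}

For $n\ge k$ the map $\psi_n$ is the degree $n$ lifting of $\phi=\psi_k$ in the
terminology of \cite{ES}.

\subsection{Homomorphism sets and the limit object}

\begin{theorem}[Correspondence principle]\label{corr}
Let $H_i$ be a $k$-uniform hypergraph on $X_i$ and let $\bH=[H_i]$. There are a
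separable realization $\phi$ and a Euclidean hypergraph $W$ with
$\bH\doteq\phi^{-1}(W)$. For any such pair and any $k$-uniform hypergraph $K$
on $[n]$,
$$[T(K,H_i)]=T(K,\bH)\doteq T(K,\phi^{-1}(W))=\psi_n^{-1}(T(K,W)).$$
Consequently $\limo t(K,H_i)=t(K,W)$. The same holds for $T_{ind}$ and
$t_{ind}$.
\end{theorem}

\begin{proof}
The pair exists by Corollary \ref{symm}. Each homomorphism set, induced or not,
is defined by finitely many conditions, one for each relevant $k$-set $e$. The
first relation holds because ultraproducts commute with finite Boolean
operations and preimages under projections. The second holds because
$x\mapsto x_e$ is measure preserving, and the third because
$\psi_n(x)|_e=\phi(x_e)$. Now take measures and use Lemma \ref{lift}.
\end{proof}

\begin{theorem}[Limit object]\label{limit}
For every convergent sequence $\{H_i\}$ of $k$-uniform hypergraphs there is a
Euclidean hypergraph $W$ such that $t(K,H_i)\to t(K,W)$ for all $K$.
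\end{theorem}

\begin{proof}
Replace each vertex of $H_i$ by $i$ copies, and each edge by the complete
$k$-partite hypergraph on the copies of its vertices. This preserves all the
densities $t(K,H_i)$ and makes the number of vertices tend to infinity. Theorem
\ref{corr} now applies, and the ultralimit of a convergent sequence is its
limit.
\end{proof}

\section{The proof of the Total Independence Theorem}\label{prooftotal}

We may assume that $m\ge2$ and that $A_1$ has the largest size $d$ among the
$A_j$. After changing the sets by null sets, we may also assume that
$E_j=[E_{j,i}]$, where $E_{j,i}\subseteq X_i^n$ depends only on the coordinates
in $A_j$. Write the points of $X_i^n$ as $(x,y)$, where $x\in X_i^d$ lists the
coordinates in $A_1$. Then $E_{1,i}=Q_i\times X_i^{n-d}$, and $Q=[Q_i]$ is
independent of $\cB_d$ and has measure $p=\mu(E_1)$.

Put $D_i=E_{2,i}\cap\dots\cap E_{m,i}$. None of $A_2,\dots,A_m$ contains $A_1$,
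so every section $\{x\mid(x,y)\in D_i\}$ is a cylinder in $X_i^d$. Let $C_i$ be
a section that maximizes $|\mu_i(Q_i\cap C_i)-p\,\mu_i(C_i)|$. Averaging over
$y$ gives
$$|\mu_i(E_{1,i}\cap D_i)-p\,\mu_i(D_i)|\le|\mu_i(Q_i\cap C_i)-p\,\mu_i(C_i)|.$$
The right side has ultralimit $0$, since $[C_i]\in\cB_d$. Therefore
$$\mu(E_1\cap\dots\cap E_m)=\mu(E_1)\,\mu(E_2\cap\dots\cap E_m),$$
and the theorem follows by induction on $m$. \qed

\section{The proof of the Euclidean correspondence}\label{proofeucl}

\subsection{Random partitions}\label{randpart}

\begin{lemma}\label{random}
For all $d,m\ge1$ there is a partition of $\X^d$ into $m$ measurable sets, each
of measure $1/m$ and independent of $\cB_d$.
\end{lemma}

\begin{proof}
Let $N=|X_i|$, and colour the points of $X_i^d$ independently and uniformly
with $m$ colours. For a fixed cylinder $C$ and the class $Q$ of a fixed colour,
Hoeffding's inequality shows that
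$$|\mu_i(Q\cap C)-\mu_i(C)/m|\le N^{-1/3}$$
fails with probability at most $2\exp(-2N^{d-2/3})$. There are at most
$2^{dN^{d-1}}$ cylinders. So for large $N$ some colouring satisfies the
inequality for all cylinders and all colours. The ultraproducts of its colour
classes partition $\X^d$ and satisfy (\ref{test}) with $p=1/m$.
\end{proof}

\noindent
{\bf Remark:} Let $d\ge2$, let $Q$ be a class of such a partition with $m=2$,
and let $C\in\cB_d$ have measure $1/2$. Both $Q$ and $Q\triangle C^c$ are
independent of $\cB_d$, but their intersection $Q\cap C$ is not. So the sets
independent of $\cB_d$ do not form an algebra.

\subsection{The conditional rank}

\begin{lemma}\label{rank}
For every countable family $\cF$ of measurable subsets of $\X^d$ there is a
fresh function $w:\X^d\to[0,1]$ with $\cF\subseteq\overline{\gen{\cB_d,w}}$.
\end{lemma}

\begin{proof}
Add to $\cF$ the classes of one partition from Lemma \ref{random} for every
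$m$. List the resulting family as $A_1,A_2,\dots$ and put
$$g=\sum_{j\ge1}3^{-j}\chi_{A_j}.$$
Then $A_j=g^{-1}(J_j)$, where $J_j$ is the compact set of all sums
$\sum_l3^{-l}\varepsilon_l$ with $\varepsilon_l\in\{0,1\}$ and
$\varepsilon_j=1$. Let $\kappa_x$ be the conditional distribution of $g$ given
$\cB_d$ (see the Appendix).

For each $m$, consider the $m$ sets $J_j$ that code the $m$-th partition. For
almost every $x$, each of them has $\kappa_x$-measure $1/m$ and their union has
$\kappa_x$-measure $1$. So $\kappa_x$ has no atom of mass greater than $1/m$.
Thus $\kappa_x$ is atomless outside a null set in $\cB_d$, and on that set we
redefine it to be $\lambda$. Now put
$$F(x,t)=\kappa_x([0,t]),\qquad w(x)=F(x,g(x)).$$
The function $F$ is $\cB_d$-measurable in $x$ and continuous in $t$, hence
jointly measurable. For $C\in\cB_d$ and $s\in[0,1]$, formulas (\ref{disint})
and (\ref{pit}) of the Appendix give
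$$\mu(C\cap\{w\le s\})=\int_C\kappa_x\{t\mid F(x,t)\le s\}\,d\mu(x)=s\,\mu(C).$$
So $w$ is fresh.

Fix $t\in[0,1]$. Since $F$ is monotone in its second variable,
$$\{x\mid g(x)\le t\}\subseteq\{x\mid w(x)\le F(x,t)\}.$$
Both sets have measure $\int F(x,t)\,d\mu(x)$: the first by the definition of
$\kappa_x$, and the second because $w$ is uniform and independent of
$F(\cdot,t)$. So they differ by a null set. The second set lies in
$\gen{\cB_d,w}$. Hence $g$ is measurable with respect to
$\overline{\gen{\cB_d,w}}$, and so is every $A_j$.
\end{proof}

\subsection{Sorting}

\begin{lemma}\label{sort}
For every countable family $\cF$ of measurable subsets of $\X^d$ there is a
symmetric fresh function $u:\X^d\to[0,1]$ with
$\cF\subseteq\overline{\gen{\cB_d,u}}$.
\end{lemma}

\begin{proof}
We may assume that $\cF$ is closed under permutations of the coordinates. Take
$w$ from Lemma \ref{rank}. If $d=1$ we are done, so let $d\ge2$. The map
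$x\mapsto x^\pi$ preserves $\mu$, $\cB_d$ and $\cF$. Therefore each function
$w_\pi(x)=w(x^\pi)$ also satisfies the conclusion of Lemma \ref{rank}.

Fix a fresh function $\tau$ on $\X$, given by the case $d=1$. By Theorem
\ref{total}, the uniform variables $\tau(x_1),\dots,\tau(x_d)$ are independent,
hence almost surely distinct. So the sets
$$D_\pi=\{x\mid\tau(x_{\pi(1)})<\dots<\tau(x_{\pi(d)})\},\qquad\pi\in S_d,$$
partition $\X^d$ up to a null set. They belong to $\cB_d$ because $d\ge2$. Put
$u=w_\pi$ on $D_\pi$, and $u=0$ on the remaining tuples. In other words, $u(x)$
is the value of $w$ at the tuple $x$ sorted by $\tau$, and is $0$ if there is a
tie. Hence $u$ is symmetric at every point. It is fresh, since for $C\in\cB_d$
$$\mu(C\cap\{u\le s\})=\sum_\pi\mu(C\cap D_\pi\cap\{w_\pi\le s\})
=\sum_\pi s\,\mu(C\cap D_\pi)=s\,\mu(C).$$
Finally, let $A\in\cF$, and choose $E_\pi\in\gen{\cB_d,w_\pi}$ with
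$A\doteq E_\pi$. As $u$ and $w_\pi$ agree on $D_\pi\in\cB_d$, we have
$E_\pi\cap D_\pi\in\gen{\cB_d,u}$. Thus
$A\doteq\bigcup_\pi(E_\pi\cap D_\pi)\in\gen{\cB_d,u}$.
\end{proof}

\subsection{Induction on the arity}\label{induction}

We prove the following statement by induction on $k$.
\begin{quote}\it
For every countable family $\cF$ of measurable subsets of $\X^k$ there are
symmetric fresh functions $u_1,\dots,u_k$ on $\X,\dots,\X^k$ such that
$\cF\subseteq\overline{\cG}$, where $\cG$ is generated by the functions
$x\mapsto u_{|S|}(x_S)$, $S\in r([k])$.
\end{quote}
Lemma \ref{sort} gives $u_k$ with $\cF\subseteq\overline{\gen{\cB_k,u_k}}$.
This settles the case $k=1$. For $k\ge2$, let $p_j:\X^k\to\X^{k-1}$ delete the
$j$-th coordinate. The algebra $\cB_k$ is generated by the sets $p_j^{-1}(C)$
with $C$ measurable, and each member of a generated $\sigma$-algebra involves
only countably many generators. So there is a countable family $\cF'$ of
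measurable subsets of $\X^{k-1}$ such that
$$\cF\subseteq\overline{\gen{u_k,\ p_j^{-1}(C)\mid j\in[k],\ C\in\cF'}}.$$
Apply the induction hypothesis to $\cF'$ to obtain $u_1,\dots,u_{k-1}$. Since
$p_j$ is measure preserving, for $C\in\cF'$ the set $p_j^{-1}(C)$ agrees up to
a null set with a set generated by the functions $u_{|S|}(x_S)$ with
$j\notin S$. Thus all the generators in the last display are
$\overline{\cG}$-measurable, and $\cF\subseteq\overline{\cG}$.

\medskip\noindent
{\bf Proof of Theorem \ref{eucl}.} Apply this statement to a countable dense
subfamily $\cF$ of $\cA$. By Lemma \ref{lift},
$\phi(x)=(u_{|S|}(x_S))_{S\in r([k])}$ is a separable realization, and $\cG$
consists of the preimages of Borel sets under $\phi$. Given $A\in\cA$, choose
$A_l\in\cF$ with $\mu(A\triangle A_l)\le2^{-l}$. Then
$A\doteq\limsup_lA_l\in\overline{\cG}$, as required. \qed

\section{Appendix on basic probability}

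For reference, we state the standard facts used above.

\medskip\noindent
\underline{Generated $\sigma$-algebras:} Every member of the $\sigma$-algebra
generated by a family lies in the $\sigma$-algebra generated by a countable
subfamily. Indeed, the sets with this property form a $\sigma$-algebra.

\medskip\noindent
\underline{Uniqueness of measures:} If two finite measures agree on a family
that contains the whole space and is closed under finite intersections, then
they agree on the $\sigma$-algebra it generates.

\medskip\noindent
\underline{Conditional distributions} \cite[Theorems 6.3 and 6.4]{Kal}: Let $g$
be a $[0,1]$-valued random variable on a probability space $(\Omega,\mu)$, and
let $\cB$ be any sub-$\sigma$-algebra. No separability is assumed. There are
Borel probability measures $\kappa_x$ on $[0,1]$, for $x\in\Omega$, such that
for each Borel set $J$ the function $x\mapsto\kappa_x(J)$ is a $\cB$-measurable
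version of $E(\chi_{g^{-1}(J)}\mid\cB)$. For every set $M$ in the product of
$\cB$ and the Borel $\sigma$-algebra,
\begin{equation}\label{disint}
\mu\{x\mid(x,g(x))\in M\}=\int\kappa_x\{t\mid(x,t)\in M\}\,d\mu(x),
\end{equation}
since the two sides are measures in $M$ that agree on rectangles.

\medskip\noindent
\underline{Continuous distribution functions:} Let $\kappa$ be an atomless
probability measure on $[0,1]$ and let $F(t)=\kappa([0,t])$. Then $F$ is
continuous, $F(0)=0$ and $F(1)=1$. For $s\in[0,1]$, the set $\{F\le s\}$ is
therefore an interval $[0,a]$ with $F(a)=s$. Hence
\begin{equation}\label{pit}
\kappa\{t\mid F(t)\le s\}=s.
\end{equation}

\medskip\noindent
\underline{Hoeffding's inequality} \cite{Hoe}: A sum of at most $L$ independent
$[0,1]$-valued random variables differs from its mean by more than $a>0$ with
probability at most $2\exp(-2a^2/L)$.

\begin{thebibliography}{99}

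\bibitem{Ald} D. J. Aldous,
{\em Representations for partially exchangeable arrays of random variables.}
J. Multivariate Anal. {\bf 11} (1981), 581--598.

\bibitem{Aus} T. Austin,
{\em On exchangeable random variables and the statistics of large graphs and
hypergraphs.} Probab. Surveys {\bf 5} (2008), 80--145.

\bibitem{Del} F. Delbaen,
{\em Conditionally atomless extensions of sigma algebras.} arXiv:2003.09254.

\bibitem{ES07} G. Elek and B. Szegedy,
{\em Limits of hypergraphs, removal and regularity lemmas. A non-standard
approach.} arXiv:0705.2179.

\bibitem{ES} G. Elek and B. Szegedy,
{\em A measure-theoretic approach to the theory of dense hypergraphs.}
Adv. Math. {\bf 231} (2012), 1731--1772. Section and theorem numbers refer to
arXiv:0810.4062.

\bibitem{Gow} W. T. Gowers,
{\em Hypergraph regularity and the multidimensional Szemer\'edi theorem.}
Ann. of Math. {\bf 166} (2007), 897--946.

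\bibitem{Hoe} W. Hoeffding,
{\em Probability inequalities for sums of bounded random variables.}
J. Amer. Statist. Assoc. {\bf 58} (1963), 13--30.

\bibitem{Hoo} D. N. Hoover,
{\em Relations on probability spaces and arrays of random variables.}
Preprint, Institute for Advanced Study, Princeton, 1979.

\bibitem{Kal} O. Kallenberg,
{\em Foundations of Modern Probability.} Second edition, Springer, 2002.

\bibitem{Kal05} O. Kallenberg,
{\em Probabilistic Symmetries and Invariance Principles.} Springer, 2005.

\bibitem{Loeb} P. A. Loeb,
{\em Conversion from nonstandard to standard measure spaces and applications in
probability theory.} Trans. Amer. Math. Soc. {\bf 211} (1975), 113--122.

\bibitem{Mah} D. Maharam,
{\em On homogeneous measure algebras.}
Proc. Nat. Acad. Sci. U.S.A. {\bf 28} (1942), 108--111.

\bibitem{NRS} B. Nagle, V. R\"odl and M. Schacht,
{\em The counting lemma for regular $k$-uniform hypergraphs.}
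Random Structures Algorithms {\bf 28} (2006), 113--179.

\bibitem{RSk} V. R\"odl and J. Skokan,
{\em Regularity lemma for $k$-uniform hypergraphs.}
Random Structures Algorithms {\bf 25} (2004), 1--42.

\bibitem{Ros} M. Rosenblatt,
{\em Remarks on a multivariate transformation.}
Ann. Math. Statist. {\bf 23} (1952), 470--472.

\bibitem{Tao} T. Tao,
{\em A variant of the hypergraph removal lemma.}
J. Combin. Theory Ser. A {\bf 113} (2006), 1257--1280.

\bibitem{Tow} H. Towsner,
{\em An Aldous--Hoover theorem for Radon distributions.} arXiv:2306.03057.

\bibitem{Vid} M. Vidmar,
{\em Arithmetic of (independent) sigma-fields on probability spaces.}
arXiv:1809.05543.

\bibitem{Zhao} Y. Zhao,
{\em Hypergraph limits: a regularity approach.}
Random Structures Algorithms {\bf 47} (2015), 205--226.

\end{thebibliography}

\end{document}
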